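# A short proof that groups of relative homotopy automorphisms are finitely presented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espic and Saleh proved that, for a simply connected finite pair $(X,A)$, the group $\pi_0\operatorname{aut}_A(X)$ is finitely presented and maps with finite kernel to its rational analogue. We give a short proof that uses neither minimal models nor the Sullivan–Wilkerson theorem. One application of the homotopy lifting property shows that, up to finite index, relative self-equivalences are strict automorphisms of a simplicial nilpotent group.

## 1. Introduction

Let $A\subset X$ be a cofibration. We write $[X,Y]_A$ for the set of homotopy classes rel $A$ of maps extending a given map $A\to Y$. The group
$$\mathcal E=\pi_0\operatorname{aut}_A(X)$$
of classes of self-equivalences fixing $A$ pointwise is the group of units of the monoid $[X,X]_A$. We give a new proof of the following theorem.

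**Theorem 1** (Espic–Saleh [ES, Theorem 1.1]). *Let $A\subset X$ be a cofibration of simply connected spaces of the homotopy type of finite CW complexes. Then:*

*(a) $\mathcal E$ is finitely presented;*

*(b) the homomorphism $\mathcal E\to\pi_0\operatorname{aut}_{A_{\mathbb Q}}(X_{\mathbb Q})$ has finite kernel.*

### Previous work

When $A$ is a point, this is due to Sullivan [Su] and Wilkerson [Wi]. Dror, Dwyer and Kan [DDK] extended finite presentation in the absolute case to virtually nilpotent spaces. A relative version was announced by Scheerer [Sc].

Espic and Saleh reduce (a) to the Sullivan–Wilkerson theorem. They develop minimal relative dg Lie models, prove that the rational group is algebraic, and prove that its map to the absolute rational group is algebraic. They also need Saleh's comparison [Sa] of the algebraic groups defined by Lie models and by Sullivan models, and the Federer spectral sequence.

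Building on [ES], Kupers [Ku] showed that the image of the map in (b) is arithmetic. He also notes that (a) can be deduced from Maruyama's work [Mar] on subgroups of $\pi_0\operatorname{aut}(X)$. That deduction imports the hard step, which is finite presentation of the stabiliser of the inclusion $A\to X$.

### What is new

We replace these reductions by a direct integral construction.

**Theorem 2.** *Under the hypotheses of Theorem 1, there are an arithmetic group $\Gamma$ and a homomorphism $\Phi\colon\Gamma\to\mathcal E$ such that:*

*(i) $\Phi(\Gamma)$ has finite index in $\mathcal E$;*

*(ii) the group $U=\{g\in\Gamma:\Phi(g)\text{ acts trivially on }H_*(X,A;\mathbb Q)\}$ is finitely generated and nilpotent.*

*Proof of Theorem 1(a), given Theorem 2.* The kernel of $\Phi$ is a subgroup of $U$, so it is finitely generated. Arithmetic groups are finitely presented. Hence $\Phi(\Gamma)$ is finitely presented, and by (i) so is $\mathcal E$. ∎

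Part (b) needs only the further fact that the kernel is a torsion group (Section 5).

The proof uses none of the machinery listed above, and it does not assume the absolute case, which it reproves. None of the results quoted in Section 2 concerns homotopy automorphisms.

In the absolute case, the strategy of comparing self-equivalences with automorphisms of simplicial nilpotent groups goes back to [Wi] and [DDK], and the nilpotence of homologically trivial self-equivalences to [DZ]. The cell induction in Section 5 is in the style of [HMR]. Two observations make the relative theorem short:

- Lifting a homotopy from the *relative* chain complex replaces minimal relative models (Lemma 3).
- Prescribing the action on the rationally acyclic part of that complex makes $\ker\Phi$ unipotent. We therefore never need to determine which automorphisms are homotopic to the identity.

## 2. Classical inputs

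We use the following four results. Everything else is textbook material: the Dold–Kan correspondence, Serre's finite generation theorem, Kolchin's theorem, and basic properties of nilpotent groups.

**(K) Kan's loop group** [GJ, Chapters III and V]. Let $X$ be a reduced simplicial set, that is, one with a single vertex. Its loop group $GX$ is a free simplicial group. In degree $k$ it has generators $\bar x$ for $x\in X_{k+1}$, with relations $\overline{s_0y}=1$. The functor $G$ has a right adjoint $\overline W$, with
$$(\overline WN)_{k+1}=N_k\times\dots\times N_0,\qquad \pi_{k+1}\overline WN\cong\pi_kN.$$
The unit $X\to\overline WGX$, $x\mapsto(\bar x,\overline{d_0x},\dots)$, is a weak equivalence. The functor $\overline W$ sends surjections to Kan fibrations. On simplicial abelian groups it corresponds, under Dold–Kan, to shifting chain complexes up by one.

**(C) Curtis's connectivity theorem** [Cu]. For a connected free simplicial group $P$, the connectivity of the lower central series term $\gamma_cP$ tends to infinity with $c$.

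**(M) Automorphisms of nilpotent groups** (Mal'cev, Auslander–Baumslag; see [Se, Chapter 6]). A finitely generated torsion-free nilpotent group $P$ has a functorial finite-dimensional nilpotent Lie algebra $L$ over $\mathbb Q$. There is a natural injection $\log\colon P\to L$, which induces $P_{\rm ab}\otimes\mathbb Q\cong L/[L,L]$. The group $\operatorname{Aut}(P)$ embeds as an arithmetic subgroup of the algebraic group $\mathbf{Aut}(L)$.

**(B) Arithmetic groups are finitely presented** (Borel and Harish-Chandra; see [Bo, §5]).

Here a subgroup of $\mathbf G(\mathbb Q)$, for an algebraic $\mathbb Q$-group $\mathbf G\subset\mathbf{GL}_n$, is *arithmetic* if it is commensurable with $\mathbf G(\mathbb Q)\cap GL_n(\mathbb Z)$. This property is preserved by finite products and by intersection with algebraic $\mathbb Q$-subgroups.

## 3. Making self-equivalences strict

Both theorems are invariant under homotopy equivalence of cofibred pairs. A map of such pairs is a homotopy equivalence of pairs as soon as it is a homotopy equivalence on both terms [May, Chapter 6]. By simplicial approximation and a mapping cylinder, we may thus replace $(X,A)$ by a finite simplicial pair. We then collapse a maximal tree of $X$ that contains a maximal tree of $A$.

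So from now on $A\subset X$ are finite reduced simplicial sets. Put $d=\dim X$. We suppress geometric realisation from the notation. Maps into a Kan complex, and homotopies between them, may be taken simplicial rel $A$.

### The nilpotent model

Since $\pi_0GX=\pi_1X=1$, by (C) we can choose $c\ge2$ such that $\gamma_cGX$ is $d$-connected. Put
$$N=GX/\gamma_cGX.$$
Each $N_k$ is a finitely generated free nilpotent group, and hence is torsion-free. Let $N^A\subset N$ be the image of $GA$. Let $M$ be the monoid of endomorphisms of $N$ that fix $N^A$ pointwise.

The map $u\colon X\to\overline WN$ adjoint to the projection is an isomorphism on $\pi_i$ for $i\le d+1$. Therefore
$$u_*\colon[X,X]_A\longrightarrow[X,\overline WN]_A\quad\text{is a bijection.}\tag{1}$$
Every homomorphism $GX\to N$ kills $\gamma_cGX$. So, by adjunction,
$$\operatorname{End}(N)\longrightarrow\{\text{simplicial maps }X\to\overline WN\},\quad g\mapsto\overline Wg\circ u,\quad\text{is a bijection.}\tag{2}$$
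Under (2), $M$ corresponds to the maps that agree with $u$ on $A$.

Using (1), define $\Phi\colon M\to[X,X]_A$ by
$$\Phi(g)=[f]\iff uf\simeq\overline Wg\circ u\ \text{ rel }A.$$
This is a homomorphism of monoids. Indeed $\Phi(1)=1$, and if $\Phi(g)=[f]$ and $\Phi(g')=[f']$, then
$$uff'\simeq\overline Wg\circ uf'\simeq\overline W(gg')\circ u\ \text{ rel }A.$$
In particular $\Phi$ sends automorphisms into $\mathcal E$.

### Relative chains

Consider the simplicial abelian groups
$$Q=N/(N^A[N,N]),\qquad Z=\mathbb Z[X]/\mathbb Z[A].$$
The normalised chain complex of $Z$ is the cellular chain complex $C=C_*(X,A)$. Let $h\colon X\to Z$ be the canonical map. For every simplicial abelian group $D$ there are natural bijections
$$\operatorname{Hom}(Q,D)\cong\{\text{simplicial maps }(X,A)\to(\overline WD,0)\}\cong\operatorname{Hom}(Z,\overline WD).$$
By (K), $\overline W$ is an equivalence from simplicial abelian groups to reduced simplicial abelian groups. Yoneda's lemma therefore identifies $\overline WQ$ with $Z$, and the surjection $N\to Q$ gives a Kan fibration
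$$p\colon\overline WN\to Z\qquad\text{with}\qquad pu=h.$$

We use $\overline W$ and Dold–Kan to identify endomorphisms of $Q$, of $Z$ and of $C$. Each $g\in M$ induces such an endomorphism $g_C$, and $p\circ\overline Wg=g_C\circ p$.

Let $[C,C]$ be the ring of chain homotopy classes of chain maps. A class $[f]\in[X,X]_A$ induces a class $f_\#\in[C,C]$. Dold–Kan gives a bijection $[C,C]\cong[X,Z]_A$, $[\beta]\mapsto[\beta h]$, which sends $f_\#$ to $[hf]$. In other words,
$$f_\#=[\beta]\iff hf\simeq\beta h\ \text{ rel }A.\tag{3}$$
Applying $p$ to the homotopy that defines $\Phi(g)$ now gives
$$\Phi(g)_\#=[g_C].\tag{4}$$

**Lemma 3** (lifting). *Let $[f]\in\mathcal E$, and suppose that $f_\#=[\beta]$ for an automorphism $\beta$ of $C$. Then there is an automorphism $g\in M$ with $\Phi(g)=[f]$ and $g_C=\beta$.*

*Proof.* By (3), $p\circ uf=hf\simeq\beta h$ rel $A$. Lift this homotopy through the fibration $p$, keeping it constant on $A$. We obtain a simplicial map $v\simeq uf$ rel $A$ with $pv=\beta h$.

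By (2), $v=\overline Wg\circ u$ for some $g\in M$. Then $\Phi(g)=[f]$ and $g_Ch=pv=\beta h$. Since $h(X)$ generates $Z$, we get $g_C=\beta$.

So $g$ fixes $N^A$ and is surjective on $Q$. It is therefore surjective on the abelianisation of each $N_k$. An endomorphism of a nilpotent group that is surjective on the abelianisation is surjective. A surjective endomorphism of a finitely generated nilpotent group is injective. Hence $g$ is an automorphism. ∎

## 4. Proof of Theorem 2

By Smith normal form we can write $C=F\oplus T$, where $F$ has zero differential and $T$ is a finite sum of two-term complexes $\mathbb Z\xrightarrow{m}\mathbb Z$ with $m\neq0$. Thus $F=H_*(X,A)/\text{torsion}$. Define
$$S=\{\alpha\oplus1_T:\alpha\in\operatorname{Aut}(F)\},\qquad \Gamma=\{g\in M\cap\operatorname{Aut}(N):g_C\in S\},$$
and restrict $\Phi$ to $\Gamma$. By (4), the group $U$ of Theorem 2 is $\{g\in\Gamma:g_C=1\}$.

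**Step 1: $\Phi(\Gamma)$ has finite index.** A nonzero multiple of $1_T$ is null-homotopic. So the finitely generated abelian groups $[F,T]$, $[T,F]$ and $[T,T]$ are finite. Hence the action on homology modulo torsion, $[C,C]\to\operatorname{End}(F)$, is finite-to-one.

The homomorphism $[C,C]^\times\to\operatorname{Aut}(F)$ therefore has finite kernel. It maps $S$ isomorphically onto $\operatorname{Aut}(F)$, so $S$ embeds in $[C,C]^\times$ with finite index. Consequently $\{[f]\in\mathcal E:f_\#\in S\}$ has finite index in $\mathcal E$. By Lemma 3 and (4), this subgroup is $\Phi(\Gamma)$.

**Step 2: $\Gamma$ and $U$ are arithmetic.** We first check that only degrees $k<d$ matter. Let $(g_k)_{k<d}$ be endomorphisms of the $N_k$ that commute with the faces and degeneracies between these degrees. They define a self-map of the $d$-truncation of $\overline WN$. Its composite with $u$ extends uniquely to a map $X\to\overline WN$, because $\dim X=d$. By (2) this map comes from a unique $g\in\operatorname{End}(N)$. Comparing first coordinates shows that $g(\bar x)=g_k(\bar x)$ for $x\in X_{k+1}$ and $k<d$.

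Thus restriction identifies the monoid $\operatorname{End}(N)$ with the monoid of such families. Since $\dim A\le d$, membership in $M$ is also detected in these degrees.

Let $L_k$ be the rational Lie algebra of $N_k$. Let $\mathbf G\subset\prod_{k<d}\mathbf{Aut}(L_k)$ consist of the families that

1. commute with the maps induced by faces and degeneracies;
2. fix $\log\bar a$ for all $a\in A_{k+1}$ and $k<d$;
3. preserve $F\otimes\mathbb Q$ and fix $T\otimes\mathbb Q$ pointwise.

The third condition makes sense given the first two, because $C_{k+1}\otimes\mathbb Q$ is the quotient of $L_k$ by the span of $[L_k,L_k]$, the elements $\log\bar a$, and the images of the degeneracies.

All three conditions are linear equations over $\mathbb Q$ in the matrix entries. So $\mathbf G$ is an algebraic $\mathbb Q$-subgroup, and
$$\Gamma=\mathbf G(\mathbb Q)\cap\prod_{k<d}\operatorname{Aut}(N_k).$$
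By (M), $\Gamma$ is arithmetic. Adding the equation $g_C=1$ shows that $U$ is arithmetic as well. In particular $U$ is finitely generated, by (B).

**Step 3: $U$ is nilpotent.** An element of $U$ acts trivially on $N^A$ and on $Q$. So it acts unipotently on $(N_k)_{\rm ab}\otimes\mathbb Q=L_k/[L_k,L_k]$. The successive quotients of the lower central series of $L_k$ are quotients of tensor powers of this space, so the element acts unipotently on $L_k$.

Thus $U$ acts faithfully by unipotent maps on $\bigoplus_{k<d}L_k$. By Kolchin's theorem it is nilpotent. ∎

*Remark.* We have used only that $A$ is connected, not that it is simply connected. Theorems 2 and 1(a) hold in that generality.

## 5. The kernel of rationalisation

Let $\eta\colon X\to X_{\mathbb Q}$ be the rationalisation map. On homotopy groups it induces $\pi_kX\to\pi_kX\otimes\mathbb Q$. This homomorphism has finite kernel, since $\pi_kX$ is finitely generated, and it has torsion cokernel.

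**Lemma 4.** *Let $B$ be a subcomplex with $A\subset B\subset X$. Let $f$ be a self-equivalence of $X$ fixing $B$ pointwise, and suppose that $\eta f\simeq\eta$ rel $B$. Then $f^n\simeq\mathrm{id}$ rel $B$ for some $n\ge1$.*

*Proof.* We use induction on the number of cells outside $B$. The case $B=X$ is trivial. Otherwise let $B'=B\cup e^k$ be a subcomplex with one more cell. For $Y=X$ and $Y=X_{\mathbb Q}$, restriction gives a fibration
$$\operatorname{map}_{B'}(X,Y)\longrightarrow\operatorname{map}_B(X,Y)\longrightarrow\operatorname{map}_B(B',Y)\simeq\Omega^kY.\tag{5}$$
The last equivalence comes from a null-homotopy in $X$ of the attaching map of $e^k$, so it is compatible with $\eta$.

*First we make a power of $f$ fix $B'$.* The map $[B',X]_B\to[B',X_{\mathbb Q}]_B$ is identified with $\pi_kX\to\pi_kX\otimes\mathbb Q$, so it is finite-to-one. It sends every $[f^i|_{B'}]$ to $[\eta|_{B'}]$. Hence $f^i|_{B'}\simeq f^j|_{B'}$ rel $B$ for some $i<j$.

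Since $[f]$ is invertible in $[X,X]_B$, the map $f^{j-i}|_{B'}$ is homotopic rel $B$ to the inclusion. By homotopy extension, $f^{j-i}$ is homotopic rel $B$ to a map $f_1$ that fixes $B'$ pointwise.

*Next we make the rational homotopy constant on $B'$.* In (5), the fundamental group $\pi_{k+1}Y$ of the base acts on $[X,Y]_{B'}$, compatibly with $\eta$. Two classes lie in the same orbit exactly when they are homotopic rel $B$. Hence
$$[\eta f_1]=y\cdot[\eta]\quad\text{in }[X,X_{\mathbb Q}]_{B'}$$
for some $y\in\pi_{k+1}X_{\mathbb Q}$.

Precomposition with $f_1$ is a self-map of (5) that covers the identity of the base, so it commutes with the action. Therefore $[\eta f_1^m]=(my)\cdot[\eta]$ for all $m\ge1$. Choose $m\ge1$ and $x\in\pi_{k+1}X$ with $\eta_*x=my$, and put
$$[f_2]=(-x)\cdot[f_1^m]\in[X,X]_{B'}.$$
Then $\eta f_2\simeq\eta$ rel $B'$. Also $f_2\simeq f^{m(j-i)}$ rel $B$, so $f_2$ is a self-equivalence. By induction, a positive power of $f_2$ is homotopic to the identity rel $B'$, and hence rel $B$. ∎

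*Proof of Theorem 1(b).* Let $K$ be the kernel, and let $[f]\in K$. Then $\eta f=f_{\mathbb Q}\eta\simeq\eta$ rel $A$. By Lemma 4, $[f]$ has finite order. Since $\eta\colon(X,A)\to(X_{\mathbb Q},A_{\mathbb Q})$ is an isomorphism on rational homology, $f$ also acts trivially on $H_*(X,A;\mathbb Q)$.

So $K\cap\Phi(\Gamma)$ is a torsion subgroup of the finitely generated nilpotent group $\Phi(U)$, and is therefore finite. It has finite index in $K$ by Theorem 2(i). Hence $K$ is finite. ∎
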